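# A short energy proof of strong solvability for backward SPDEs in $C^2$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Tang showed that a super-parabolic backward SPDE with uniformly continuous leading coefficients has a unique strong solution with zero Dirichlet data in a uniformly $C^2$ domain. We give a short proof of the full theorem. Pairing the operator with the Laplacian produces the super-parabolic quadratic form plus a sum of Jacobians, and the Jacobians can be absorbed. The equation is therefore coercive in $H^1_0$. Itô's formula and a Galerkin limit finish the proof.

## 1. Introduction

### 1.1. The theorem

Let $W$ be a $d_1$-dimensional Wiener process with augmented natural filtration $(\mathscr F_t)$ and predictable $\sigma$-algebra $\mathscr P$. Let $D\subset\mathbb R^d$ be a domain, possibly unbounded, with $C^2$ boundary. Consider

$$
dp=-[L(p,q)+F]\,dt+q^k\,dW^k_t,\qquad p|_{\partial D}=0,\qquad p(T)=\phi, \tag{1}
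$$

where

$$
L(u,v)=a^{ij}u_{ij}+\sigma^{ik}v^k_i+b^iu_i-cu+\nu^kv^k .
$$

Subscripts $i,j,l$ on functions denote derivatives in $x$. Repeated indices are summed, and norms of vectors and matrices are Euclidean. The coefficients are real $\mathscr P\otimes\mathcal B(D)$-measurable functions, and $a$ is symmetric.

Fix $K>1$ and $\kappa,\rho_0\in(0,1)$, and let $B_+=\{y:|y|<1,\ y^1>0\}$. We assume:

**(A1)** For each $z\in\partial D$ there is a one-to-one map $\Phi:2B_+\to D$, with second derivatives bounded by $K$, such that

$$
\Phi(B_+)\supset B_{4\rho_0}(z)\cap D,\qquad \kappa|\xi|^2\le|(\nabla\Phi)\xi|^2\le\kappa^{-1}|\xi|^2\quad(\xi\in\mathbb R^d).
$$

**(A2)** $\kappa I+\sigma\sigma^*\le 2a\le\kappa^{-1}I$ and $|b|,|c|,|\nu|\le K$.

**(A3)** There is an increasing function $\gamma$ with $\gamma(0+)=0$ such that, for all $(\omega,t)$ and all $x,y\in D$,

$$
|a(x)-a(y)|\le\gamma(|x-y|),\qquad |\sigma(x)-\sigma(y)|\le\gamma(|x-y|).
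$$

If the bounds on $b$ and $\nu$ are given componentwise, replace $K$ by $K\sqrt{d+d_1}$.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(D)$, and $\|\cdot\|_m$ for the norm of $H^m=H^m(D)$. Put

$$
H=H^1_0(D),\qquad V=H^2\cap H,\qquad \mathbb L(X)=L^2(\Omega\times(0,T),\mathscr P;X).
$$

We use the same symbols for vector-valued functions. A *strong solution* of (1) is a pair $(p,q)\in\mathbb L(V)\times\mathbb L(H^1)$ such that $p$ has continuous paths in $L^2$ and, for every $t$,

$$
p(t)=\phi+\int_t^T[L(p,q)+F]\,ds-\int_t^Tq^k\,dW^k_s\quad\text{in }L^2,\ \text{a.s.}
$$

**Theorem.** *Assume (A1)–(A3). Let $F\in\mathbb L(L^2)$ and $\phi\in L^2(\Omega,\mathscr F_T;H^1_0)$. Then (1) has a unique strong solution. It satisfies $q\in\mathbb L(H^1_0)$, $p\in C([0,T];H^1_0)$ a.s., and*

$$
E\sup_{t\le T}\|p(t)\|_1^2+E\int_0^T\big(\|p\|_2^2+\|q\|_1^2\big)\,dt
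\le C\,E\Big(\|\phi\|_1^2+\int_0^T\|F\|^2\,dt\Big). \tag{2}
$$

*For fixed $d$, the constant $C$ depends only on $K,\rho_0,\kappa,T$ and $\gamma$.*

This is Theorem 3.1 of Du and Tang [6]. Condition (A1) is the part of their Assumption 3.1 that we need, and every bounded $C^2$ domain satisfies it. The path regularity is slightly stronger than the property $p\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ stated there.

### 1.2. Earlier results

Du and Meng [5] treated $D=\mathbb R^d$. Dokuchaev [4] obtained $H^2\times H^1$ estimates in bounded $C^2$ domains. His hypotheses include bounded spatial derivatives of $a$ and $\sigma$ and a coercivity condition stronger than (A2).

The only proof of the full theorem that I know is Du and Tang's. It imports strong solvability in $\mathbb R^d$ and weak solvability in domains. It then proceeds through five stages:

1. odd reflection for the half-space;
2. a contraction argument for nearly constant coefficients;
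3. localisation and flattening of the stochastic equation;
4. identification and patching of the local solutions;
5. the method of continuity.

This description refers to the arXiv version of [6]; I have not compared the body of the journal version. The reflection step (Lemma 4.3 there) appeals to symmetry under $x^1\mapsto-x^1$. That symmetry holds only if $a^{1j}=0$ for $j\ne1$ and $\sigma^{1k}=0$ for all $k$, so this route needs a further argument for general coefficients.

### 1.3. What is new

The contribution is the proof. All five stages are replaced by one deterministic inequality for pairs $(u,v)\in V\times H^1_0$ (Lemma 2). The stochastic equation is never localised or flattened, and no existence theorem for backward SPDEs is used. Two observations make this possible.

* The process $q$ automatically vanishes on $\partial D$, whatever the drift is (Lemma 3).
* When $v$ vanishes on $\partial D$, the term $\sigma^{ik}v^k_i$ can be tested against $\Delta u$ together with $a^{ij}u_{ij}$. The errors are Jacobians, and one integration by parts controls them (Lemma 1).

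Testing one elliptic operator against another goes back to Ladyzhenskaya and Sobolevskii [10, 13]; see also [3]. For $v=0$, Lemma 2 is a form of their inequality. The divergence structure of Jacobians is classical; see [1]. Lemma 3 is a variant of the variational Itô formula [9], and the Galerkin step follows the usual scheme for coercive backward equations [2, 12]. All of these steps are proved below.

### 1.4. Results quoted

We use basic tools freely: traces, the spectral theorem, Itô's formula in a Hilbert space, and the Burkholder–Davis–Gundy (BDG) inequality. Beyond these we quote two standard facts.

**(E)** If $G$ is a bounded $C^2$ domain, $u\in H^1_0(G)$ and $\Delta u\in L^2(G)$, then $u\in H^2(G)$ [7, §6.3.2, Theorem 4].

**(B)** Let $X$ be a separable Hilbert space and $\xi\in L^2(\Omega,\mathscr F_T;X)$. Let $g(\omega,t,y,z)\in X$ be predictable and uniformly Lipschitz in $(y,z)\in X\times X^{d_1}$, with $g(\cdot,0,0)\in\mathbb L(X)$. Then

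$$
y(t)=\xi+\int_t^Tg(s,y,z)\,ds-\int_t^Tz^k\,dW^k_s
$$

has a solution in $\mathbb L(X)\times\mathbb L(X^{d_1})$ with $y$ continuous [8, 11].

Fact (E) concerns only the Laplacian and is used only qualitatively. Every estimate on second derivatives is proved here. For bounded $D$, we need (B) only for linear equations in finite dimensions.

Below, $C$ denotes constants with the dependence stated in the theorem.

## 2. The deterministic inequality

In this section $(\omega,t)$ is fixed. For $u\in V$ and $v=(v^k)\in H^1$, put

$$
N=N(u,v)=\big(\|u\|_2^2+\|v\|_1^2\big)^{1/2}.
$$

By (A2), $|a|+|\sigma|\le C$ and $\|L(u,v)\|\le CN$.

### 2.1. Smooth coefficients and a normal field

For $S\subset\mathbb R^d$ and $r>0$ there is a locally finite family $0\le\zeta^z\in C_c^\infty(B_r(z))$, indexed by certain points $z\in S$, such that

$$
\sum_z\zeta^z\le1,\qquad \sum_z\zeta^z=1\ \text{on }S,\qquad \sum_z|\nabla\zeta^z|\le C/r .
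$$

This is the usual partition of unity over a maximal $r/2$-separated subset of $S$.

Take $S=D$ and $r\le1$. Set $\tilde a=\sum_z a(z)\zeta^z$ and $\tilde\sigma=\sum_z\sigma(z)\zeta^z$. Then, on $D$,

$$
|a-\tilde a|+|\sigma-\tilde\sigma|\le2\gamma(r),\qquad
|\tilde a|+|\nabla\tilde a|+|\nabla\tilde\sigma|\le C/r . \tag{3}
$$

We also need a continuous vector field $n$ on $\overline D$ such that

$$
\|n\|_{W^{1,\infty}(D)}\le C,\qquad n\text{ is the inward unit normal on }\partial D. \tag{4}
$$

For $z\in\partial D$, let $\psi^z>0$ be the first component of $\Phi^{-1}$ on $B_{4\rho_0}(z)\cap D$. By (A1), $|\nabla\psi^z|\ge\sqrt\kappa$ and $|\nabla^2\psi^z|\le C$. In particular, $\psi^z$ is $C^1$ up to $B_{4\rho_0}(z)\cap\partial D$.

It vanishes there. Otherwise some sequence in $D$ tending to a boundary point would have preimages accumulating at a point $y\in2B_+$, and that boundary point would equal $\Phi(y)\in D$. Hence $\nabla\psi^z/|\nabla\psi^z|$ extends the inward unit normal. Using the partition with $S=\partial D$ and $r=\rho_0$, we obtain (4) with

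$$
n=\sum_z\zeta^z\,\frac{\nabla\psi^z}{|\nabla\psi^z|}.
$$

If $D=\mathbb R^d$, take $n=0$.

### 2.2. Jacobians

Let $J_{li}(f,g)=f_lg_i-f_ig_l$. We write $J$ when $l,i$ are fixed. For $h\in W^{1,\infty}(D)$, $f\in H^1$ and $g\in H^1_0$,

$$
\int_D h\,J(f,g)\,dx=-\int_D f\,J(h,g)\,dx. \tag{5}
$$

For $g\in C_c^\infty(D)$ this follows by moving the derivatives off $f$, since the terms containing $g_{il}$ cancel. The general case follows by density.

Define

$$
R[a,\sigma]=\sum_l\int_D\big[a^{ij}J_{li}(u_l,u_j)+\sigma^{ik}J_{li}(u_l,v^k)\big]\,dx .
$$

**Lemma 1.** *For $u\in V$, $v\in H^1_0$ and $0<r\le1$,*

$$
|R[a,\sigma]|\le C\gamma(r)N^2+Cr^{-1}\|u\|_1N .
$$

*Proof.* By (3), $|R[a-\tilde a,\sigma-\tilde\sigma]|\le C\gamma(r)N^2$. It remains to bound $|R[\tilde a,\tilde\sigma]|$ by $Cr^{-1}\|u\|_1N$.

Since $v\in H^1_0$, formula (5) turns the $\tilde\sigma$-term into $-\sum_l\int_D u_lJ_{li}(\tilde\sigma^{ik},v^k)\,dx$. This has the required bound by (3) and Cauchy–Schwarz.

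For the $\tilde a$-term, split the gradient as

$$
\nabla u=w+sn,\qquad s=n\cdot\nabla u .
$$

By (4), $\|s\|\le C\|u\|_1$ and $\|s\|_1+\|w\|_1\le C\|u\|_2$.

We claim that $w\in H^1_0$. For $\varphi\in C_c^\infty(\mathbb R^d)$, the divergence theorem and (5) with $h=1$ give

$$
\int_{\partial D}\varphi\,(n^iu_l-n^lu_i)\,dS=\int_DJ_{li}(\varphi,u)\,dx=0 .
$$

Thus the trace of $\nabla u$ is parallel to $n$. So $w$ has zero trace, which proves the claim.

Now fix $i,j,l$. Since $J$ is bilinear and antisymmetric,

$$
J(u_l,u_j)=J(u_l,w^j)-J(sn^j,w^l)+J(sn^l,sn^j).
$$

Multiply by $\tilde a^{ij}$ and integrate. By (5), the first two terms contribute at most

$$
Cr^{-1}\big(\|\nabla u\|+\|s\|\big)\|w\|_1\le Cr^{-1}\|u\|_1N .
$$

In the third term, the part quadratic in $\nabla s$ is $n^ln^jJ(s,s)=0$. Therefore

$$
J(sn^l,sn^j)=sn^lJ(s,n^j)+sn^jJ(n^l,s)+s^2J(n^l,n^j).
$$

This contributes at most $Cr^{-1}\|s\|\,\|s\|_1\le Cr^{-1}\|u\|_1N$. ∎

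### 2.3. Coercivity

For a constant $\lambda\ge1$, put

$$
A=\lambda-\Delta,\qquad (f,g)_H=\lambda(f,g)+(\nabla f,\nabla g),\qquad |f|_H^2=(f,f)_H .
$$

Then $(f,g)_H=(Af,g)$ for $f\in V$ and $g\in H$.

**Lemma 2.** *Let $\delta=\kappa^2/12$. There are $\lambda,\mu\ge1$, depending only on $d,K,\rho_0,\kappa,\gamma$, such that for all $u\in V$ and $v\in H^1_0$,*

$$
|v|_H^2-2\big(Au,\,L(u,v)-\mu u\big)\ge\delta N^2 . \tag{6}
$$

*Proof.* For $\xi\in\mathbb R^d$ and $\eta\in\mathbb R^{d_1}$, (A2) gives

$$
Q(\xi,\eta):=2a\xi\cdot\xi+2\sigma^*\xi\cdot\eta+|\eta|^2\ge\kappa|\xi|^2+|\sigma^*\xi+\eta|^2 .
$$

It also gives $|\eta|^2\le2|\sigma^*\xi+\eta|^2+2\kappa^{-1}|\xi|^2$. Hence $Q(\xi,\eta)\ge4\delta(|\xi|^2+|\eta|^2)$.

For each $l$, the definition of $J$ says that

$$
u_{ll}u_{ij}=u_{li}u_{lj}+J_{li}(u_l,u_j),\qquad
u_{ll}v^k_i=u_{li}v^k_l+J_{li}(u_l,v^k).
$$

This gives the central identity

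$$
\|\nabla v\|^2+2\big(\Delta u,\,a^{ij}u_{ij}+\sigma^{ik}v^k_i\big)
=\sum_l\int_DQ(\nabla u_l,v_l)\,dx+2R[a,\sigma].
$$

The sum on the right is at least $4\delta(N^2-\|u\|_1^2-\|v\|^2)$. Lemma 1 with a small fixed $r$, followed by Young's inequality, gives $2|R[a,\sigma]|\le\delta N^2+C\|u\|_1^2$. Therefore

$$
\|\nabla v\|^2+2\big(\Delta u,\,a^{ij}u_{ij}+\sigma^{ik}v^k_i\big)\ge3\delta N^2-C\big(\|u\|_1^2+\|v\|^2\big). \tag{7}
$$

The remaining terms of $L(u,v)$ have norm at most $C(\|u\|_1+\|v\|)$. By Young's inequality, we can therefore fix $\lambda\ge1$ such that

$$
\|\nabla v\|^2+2\big(\Delta u,L(u,v)\big)\ge2\delta N^2-\lambda\big(\|u\|_1^2+\|v\|^2\big).
$$

Add $\lambda\|v\|^2-2\lambda(u,L(u,v))$ to both sides. This gives

$$
|v|_H^2-2\big(Au,L(u,v)\big)\ge2\delta N^2-\lambda\|u\|_1^2-C\lambda\|u\|N\ge\delta N^2-2\mu|u|_H^2
$$

for $\mu$ large enough. Since $|u|_H^2=(Au,u)$, this is (6). ∎

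## 3. The energy identity

Fix $\lambda$ as in Lemma 2. Regard $A$ as the positive self-adjoint operator in $L^2$ associated with the form $(\cdot,\cdot)_H$. Thus

$$
\operatorname{dom}A^{1/2}=H,\qquad \operatorname{dom}A=\{u\in H:\Delta u\in L^2\}.
$$

We have $\operatorname{dom}A=V$. For bounded $D$ this is (E).

For unbounded $D$, let $u\in\operatorname{dom}A$. Near each point of $\overline D$, the domain coincides with a bounded $C^2$ domain. So (E) and a finite partition of unity give $\chi u\in V$ for every $\chi\in C_c^\infty(\mathbb R^d)$. Inequality (7) with $a=I/2$, $\sigma=0$ and $v=0$ gives

$$
\|\chi u\|_2\le C\big(\|\Delta(\chi u)\|+\|\chi u\|_1\big).
$$

Take $\chi(x)=\chi^0(\varepsilon x)$, where $\chi^0=1$ near the origin. The right side stays bounded as $\varepsilon\to0$, so $u\in V$.

Consequently $A:V\to L^2$ is an isomorphism, and the spectral projections

$$
\Pi_m=\mathbf 1_{[0,m]}(A)
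$$

map $L^2$ boundedly into $V$. They commute with $A$. In both $L^2$ and $H$ they are orthogonal projections that converge strongly to the identity.

**Lemma 3.** *Let $\phi\in L^2(\Omega,\mathscr F_T;H)$, $p\in\mathbb L(V)$ and $f,q\in\mathbb L(L^2)$. Suppose that $p$ is continuous in $L^2$ and*

$$
p(t)=\phi+\int_t^Tf\,ds-\int_t^Tq^k\,dW^k_s,\qquad 0\le t\le T. \tag{8}
$$

*Then $q\in\mathbb L(H)$, $p\in C([0,T];H)$ a.s., and*

$$
E|p(0)|_H^2+E\int_0^T\big[|q|_H^2-2(Ap,f)\big]\,dt=E|\phi|_H^2, \tag{9}
$$

$$
E\sup_{t\le T}|p(t)|_H^2+E\int_0^T|q|_H^2\,dt\le C\,E\Big(|\phi|_H^2+\int_0^T\|Ap\|\,\|f\|\,dt\Big). \tag{10}
$$

*Proof.* Suppose first that $f,q\in\mathbb L(H)$. Then $p$ is a continuous $H$-valued Itô process, and the variables

$$
X=\sup_{t\le T}|p(t)|_H^2,\qquad Y=\int_0^T|q|_H^2\,dt,\qquad Z=|\phi|_H^2+2\int_0^T\|Ap\|\,\|f\|\,dt
$$

are integrable. Since $(p,f)_H=(Ap,f)$, Itô's formula in $H$ reads

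$$
|p(t)|_H^2+\int_t^T|q|_H^2\,ds=|\phi|_H^2+2\int_t^T(Ap,f)\,ds-2\int_t^T(p,q^k)_H\,dW^k_s .
$$

By BDG, the supremum over $t$ of the absolute value of the last term has expectation at most

$$
CE\sqrt{XY}\le\tfrac12EX+CEY<\infty .
$$

So that term has mean zero, which gives (9) and $EY\le EZ$. Taking suprema gives $EX\le EZ+\frac12EX+CEY$, and (10) follows.

In general, apply $\Pi_m$ to (8). The case just proved covers the projected equations and their differences. We have $\Pi_m\phi\to\phi$ in $L^2(\Omega;H)$, while $A\Pi_mp=\Pi_mAp\to Ap$ and $\Pi_mf\to f$ in $\mathbb L(L^2)$. Applied to differences, (10) shows that $(\Pi_mp,\Pi_mq)$ is Cauchy in

$$
L^2\big(\Omega;C([0,T];H)\big)\times\mathbb L(H).
$$

Its limit is $(p,q)$, because $\Pi_m\to I$ strongly in $L^2$. This proves the regularity claims, and (9) and (10) pass to the limit. ∎

## 4. Proof of the theorem

Multiplying $p,q,F$ by $e^{\mu t}$ and $\phi$ by $e^{\mu T}$ replaces $L(u,v)$ in (1) by $L(u,v)-\mu u$. By Lemma 2 we may therefore assume that, for all $(\omega,t)$,

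$$
|v|_H^2-2\big(Au,L(u,v)\big)\ge\delta N(u,v)^2\qquad(u\in V,\ v\in H). \tag{11}
$$

The bound $\|L(u,v)\|\le CN(u,v)$ still holds.

**The estimate.** Let $\Pi$ be either the identity or one of the $\Pi_m$. Suppose that $(p,q)\in\mathbb L(V)\times\mathbb L(H^1)$, that $p=\Pi p$ is continuous in $L^2$, and that

$$
p(t)=\Pi\phi+\int_t^T\Pi[L(p,q)+F]\,ds-\int_t^Tq^k\,dW^k_s . \tag{12}
$$

Lemma 3 applies with $f=\Pi[L(p,q)+F]$. It gives $p\in C([0,T];H)$ a.s. and $q\in\mathbb L(H)$, so (11) applies to $(p,q)$. Since $Ap=\Pi Ap$, we have $(Ap,f)=(Ap,L(p,q)+F)$. Write $N=N(p,q)$. By (9) and (11),

$$
\begin{aligned}
\delta\,E\int_0^TN^2\,dt&\le E|\phi|_H^2+2E\int_0^T(Ap,F)\,dt\\
&\le E|\phi|_H^2+\frac\delta2\,E\int_0^TN^2\,dt+C\,E\int_0^T\|F\|^2\,dt .
\end{aligned}
$$

This bounds the integral in (2). Since $\|Ap\|\,\|f\|\le C(N^2+\|F\|^2)$, inequality (10) then bounds the supremum. So (2) holds with a constant independent of $\Pi$.

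**Regularity and uniqueness.** The case $\Pi=I$ shows that every strong solution has the stated regularity and satisfies (2). Applying (2) to the difference of two strong solutions gives uniqueness.

**Existence.** On the Hilbert space $\Pi_mL^2$, the $L^2$ and $H^2$ norms are equivalent. Hence $(u,v)\mapsto\Pi_mL(u,v)$ is a bounded linear map there, uniformly in $(\omega,t)$. By (B), equation (12) with $\Pi=\Pi_m$ has a solution $(p^{(m)},q^{(m)})$ with values in $\Pi_mL^2$.

These solutions satisfy (2) uniformly in $m$. A subsequence therefore converges weakly in $\mathbb L(V)\times\mathbb L(H)$ to some $(p,q)$. The operator $L$ is bounded and linear, and the $\Pi_m$ are self-adjoint and converge strongly to $I$. Hence

$$
\Pi_m\big[L(p^{(m)},q^{(m)})+F\big]\rightharpoonup L(p,q)+F\quad\text{in }\mathbb L(L^2).
$$

The right side of (8) is a bounded linear function of $(\phi,f,q)$ with values in $L^2(\Omega\times(0,T);L^2)$. It is therefore weakly continuous, and we may pass to the limit:

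$$
p(t)=\phi+\int_t^T[L(p,q)+F]\,ds-\int_t^Tq^k\,dW^k_s\qquad\text{for a.e. }(\omega,t).
$$

The right side has continuous paths in $L^2$. It is $\mathscr F_t$-measurable for almost every $t$, hence for every $t$ by right-continuity of the filtration. Taking it as the version of $p$ gives a strong solution. ∎
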